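\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Zd}{\mathbb Z^d}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\Lambda}
\newcommand{\si}{\sigma}

\title{Optimal concentration and coupling inequalities\\ for infinite lattice systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chazottes, Collet and Redig showed that Gaussian concentration on $S^{\Zd}$, with $S$ finite, is equivalent to Marton's coupling inequality in all finite volumes. We extend their duality to infinite volume, Polish spin spaces and general convex costs.

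We then determine the optimal inequality for every translation-invariant FKG measure. In the two-measure form of Marton's inequality, the best single-site cost is exactly the Legendre transform of $P(t)+P(-t)$, where $P$ is the pressure in a uniform field. Consequently, for these measures, uniform Gaussian concentration is equivalent to its thermodynamic version. For subcritical Ising ferromagnets the best constant is the susceptibility, and the critical planar Ising model satisfies Marton's inequality with the optimal exponent $16$ in place of $2$.

The FKG hypothesis cannot be weakened to positive association. We construct an associated translation-invariant Gibbs measure that satisfies the $\ell^q$-Gaussian concentration bound in all volumes for every $q>2$, but not for $q=2$. This answers a question of the same authors.
\end{abstract}

\tableofcontents

\section{Introduction}

A concentration inequality for a random field controls the fluctuations of all local observables at once, in terms of their sensitivity to individual spins. The basic example is the uniform Gaussian concentration bound
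\begin{equation}\label{gcb}
\log\int e^{f-\mu(f)}\,d\mu\le \frac C2\sum_{i\in\Zd}(\delta_if)^2 ,
\end{equation}
where $\delta_if$ is the oscillation of $f$ at site $i$. For a finite spin space, Chazottes, Collet and Redig \cite{CCR} identified the integral probability metric behind \eqref{gcb} with a coupling functional, in each finite volume. They deduced that \eqref{gcb} is equivalent to Marton's coupling inequality in all finite volumes.

This characterization replaces a condition on all functions by a condition on all measures. It does not say which fields satisfy either condition, what the best constant is, or what survives when \eqref{gcb} fails. It also leaves open whether \eqref{gcb} follows from the weaker inequalities considered in \cite{CCR}: the $\ell^q$ bounds with $q>2$, and the thermodynamic bound. We obtain the following results.

\begin{itemize}
\item[(i)] The duality of \cite{CCR} holds in infinite volume, for Polish spin spaces and arbitrary monotone convex costs, and a single coupling attains it (Theorem~\ref{thm:duality}).

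\item[(ii)] Our main result, Theorem~\ref{thm:main}, concerns translation-invariant FKG measures. Let $P(t)$ be the pressure in a uniform field $t$, and let $\psi(t)=P(t)+P(-t)$. Then every local $f$ satisfies
\[
\log\mu(e^{f})+\log\mu(e^{-f})\le\sum_{i}\psi(\delta_if),
\]
and $\psi$ is the smallest convex function with this property. Dually, $\psi^*$ is the optimal cost in the two-measure Marton inequality. No uniqueness or mixing is assumed.

\item[(iii)] For these measures the uniform, $\ell^q$ and thermodynamic Gaussian bounds are all equivalent to $\psi(t)=O(t^2)$, and their optimal constants agree up to a factor $2$ (Corollary~\ref{cor:collapse}). We obtain sharp inequalities for Ising ferromagnets of arbitrary range and for the critical planar model (Corollaries~\ref{cor:ising} and~\ref{cor:critical}).

\item[(iv)] Without the FKG property the equivalence fails, even for associated translation-invariant Gibbs measures (Theorem~\ref{thm:example}). This answers the question in \cite[Remark 4.2]{CCR}. For general measures we also find the exact order of the loss in passing from $\ell^q$ to $\ell^2$ (Proposition~\ref{prop:loss}).
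\end{itemize}

Section~\ref{sec:background} reviews earlier work and Section~\ref{sec:setting} fixes notation. Section~\ref{sec:duality} proves (i), Section~\ref{sec:fkg} proves (ii) and (iii), and Section~\ref{sec:example} proves (iv).

\section{Background and relation to earlier work}\label{sec:background}

\subsection{Concentration and couplings}

For product measures, \eqref{gcb} holds with $C=1/4$. This is McDiarmid's inequality, and it follows from Marton's bound $\min_\Pi\sum_i\Pi\{\si_i\ne\si_i'\}^2\le\frac12 s(\nu|\mu)$; see \cite{BLM}. Versions that couple two arbitrary measures $\nu,\nu'$, with $s(\nu|\mu)+s(\nu'|\mu)$ on the right, go back to Marton \cite{Marton} and Dembo \cite{Dembo}. The passage between exponential moments and transport inequalities is due to Bobkov and G\"otze \cite{BG}.

Theorem 4.1 of \cite{CCR} states that, for finite $S$, finite $\la$ and conjugate exponents $p,q$,
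\begin{equation}\label{ccr}
\min_{\Pi}\big\|(\Pi\{\si_i\ne\si_i'\})_{i\in\la}\big\|_p
=\sup\{\nu(f)-\nu'(f):\ f\text{ depends on }\si_\la,\ \|\delta f\|_q\le1\}.
\end{equation}
For $p=\infty$, an infinite-volume identity on products of Polish spaces is due to Armstrong-Goodall and MacKay \cite{AGM}. Our Theorem~\ref{thm:duality} uses the same minimax idea as \cite{CCR}. We need it to state the optimal inequalities, whose costs are not powers in general.

\subsection{Dependent fields}

The bound \eqref{gcb} is known under Dobrushin's condition \cite{Kulske} and by coupling methods \cite{CCKR}. Chazottes, Gallo and Takahashi \cite{CGT} derived it from moment bounds on finitary codings, and so covered the uniqueness regime of the classical Ising, Potts and random-cluster models. Makhmudov \cite{Mak} treated Dyson models above the critical temperature, using the log-Sobolev inequality of \cite{BD}. In these cases the validity of \eqref{gcb} is therefore not new. What we add is a necessary and sufficient criterion for all translation-invariant FKG measures, the optimal constants, and the optimal inequality when \eqref{gcb} fails.

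Comparing $f$ with a linear function $L$ such that $L\pm f$ are increasing is a device of Newman \cite{Newman}, who used it for covariances and central limit theorems. Pressures of possibly non-Gibbsian FKG measures were studied by Lebowitz and Schonmann \cite{LS}.

\section{Spins, oscillations and entropy}\label{sec:setting}

Let $S$ be a Polish space and let $\rho$ be a bounded metric on $S$ that is lower semicontinuous on $S\times S$. The discrete metric is allowed, and finite $S$ with the discrete metric is the setting of \cite{CCR}. Put $\Omega=S^{\Zd}$ and $\la_n=[-n,n]^d\cap\Zd$, and denote the shifts by $\tau_i$. For $f:\Omega\to\R$ let
\[
\delta_if=\sup\Big\{\frac{|f(\si)-f(\si')|}{\rho(\si_i,\si'_i)}:\ \si_i\ne\si_i',\ \si_j=\si_j'\text{ for }j\ne i\Big\}.
\]
We call $f$ \emph{local} if it is bounded and Borel, depends on finitely many coordinates, and has finite oscillations.

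Let $\cA$ be the cone of finitely supported $\alpha\in[0,\infty)^{\Zd}$, and set $d_\alpha(\si,\si')=\sum_i\alpha_i\rho(\si_i,\si_i')$. Changing one coordinate at a time shows that, for local $f$,
\begin{equation}\label{lip}
\delta f\le\alpha\quad\Longleftrightarrow\quad |f(\si)-f(\si')|\le d_\alpha(\si,\si')\ \text{ for all }\si,\si'.
\end{equation}

We write $\cC(\nu,\nu')$ for the set of couplings of two probability measures on $\Omega$, and $r_i(\Pi)=\int\rho(\si_i,\si_i')\,d\Pi$. For the discrete metric, $r_i(\Pi)=\Pi\{\si_i\neq\si_i'\}$.

Given a reference measure $\mu$, let $s(\nu|\mu)$ be the relative entropy on $\Omega$, and let
\begin{equation}\label{var}
\Phi(f):=\log\mu\big(e^{f-\mu(f)}\big)=\sup_\nu\{\nu(f)-\mu(f)-s(\nu|\mu)\}.
\end{equation}
The second equality is the Gibbs variational principle. The functional $\Phi$ is convex and nonnegative.

\begin{definition}[The Gaussian bounds of \cite{CCR}]
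Let $q\in[2,\infty]$. We say that $\mu$ satisfies $\mathrm G_q(C)$ if
\[
\Phi(f)\le\tfrac C2|\la|^{1-2/q}\|\delta f\|_q^2
\]
for every finite $\la$ and every local $f$ depending only on $\si_\la$. A translation-invariant $\mu$ satisfies the (weak) thermodynamic bound $\mathrm T(C)$ if, for every local $f$,
\[
\limsup_{n\to\infty}\frac1{|\la_n|}\Phi\Big(\sum_{i\in\la_n}\tau_if\Big)\le\tfrac C2\|\delta f\|_1^2 .
\]
\end{definition}

Thus $\mathrm G_2(C)$ is \eqref{gcb}. H\"older's inequality and the bound $\|\delta\sum_{i\in\la_n}\tau_if\|_\infty\le\|\delta f\|_1$ give
\begin{equation}\label{chain}
\mathrm G_2(C)\Longrightarrow\mathrm G_q(C)\Longrightarrow\mathrm G_\infty(C)\Longrightarrow\mathrm T(C).
\end{equation}

A \emph{profile} is a convex function $\theta:[0,\infty)\to[0,\infty)$ with $\theta(0)=0$. It is nondecreasing, and we put $\theta^*(r)=\sup_{t\ge0}\{tr-\theta(t)\}$.

\section{Duality in infinite volume}\label{sec:duality}

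Let $\Theta:\cA\to[0,\infty]$ be convex and coordinatewise nondecreasing, with $\Theta(0)=0$. Define $\Theta^*(r)=\sup_{\alpha\in\cA}\{\sum_i\alpha_ir_i-\Theta(\alpha)\}$.

\begin{theorem}\label{thm:duality}
For all probability measures $\nu,\nu'$ on $\Omega$,
\[
\min_{\Pi\in\cC(\nu,\nu')}\Theta^*(r(\Pi))=\sup_{f\ \mathrm{local}}\{\nu(f)-\nu'(f)-\Theta(\delta f)\}.
\]
\end{theorem}

To recover \eqref{ccr}, let $\Theta$ vanish on the vectors supported in $\la$ with $\|\alpha\|_q\le1$, and be $+\infty$ elsewhere. The set $\la$ may now be infinite.

\begin{proof}
We first show that, for $\alpha\in\cA$,
\begin{equation}\label{KR}
\min_{\Pi\in\cC(\nu,\nu')}\Pi(d_\alpha)=\sup\{\nu(f)-\nu'(f):\ f\text{ local},\ \delta f\le\alpha\}.
\end{equation}
The inequality $\ge$ follows from \eqref{lip}. The cost $d_\alpha$ is bounded and lower semicontinuous. By Kantorovich duality \cite[Theorem 5.10(i)]{Villani}, the left side is therefore the supremum of $\nu(g)-\nu'(g')$ over bounded continuous $g,g'$ with $g(\si)-g'(\eta)\le d_\alpha(\si,\eta)$.

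Given such a pair and $\varepsilon\in(0,1)$, choose a compact $\mathcal K$ with $\nu'(\mathcal K^c)\le\varepsilon$, and set
\[
f(\si)=\min_{\eta\in\mathcal K}\{g'(\eta)+d_\alpha(\si,\eta)\}.
\]
This function is bounded, lower semicontinuous and $1$-Lipschitz for $d_\alpha$. Hence it is local and $\delta f\le\alpha$. Moreover $f\ge g$ everywhere and $f\le g'$ on $\mathcal K$, so
\[
\nu(f)-\nu'(f)\ge\nu(g)-\nu'(g')-\varepsilon(2\|g'\|_\infty+\|d_\alpha\|_\infty).
\]
This proves \eqref{KR}.

The set $\cC(\nu,\nu')$ is convex and weakly compact. On $\cC(\nu,\nu')\times\{\Theta<\infty\}$, the function $\Pi(d_\alpha)-\Theta(\alpha)$ is affine and lower semicontinuous in $\Pi$, and concave in $\alpha$. These are the hypotheses of Fan's minimax theorem \cite[Theorem 2]{Fan}, which gives
\[
\min_\Pi\Theta^*(r(\Pi))=\sup_\alpha\min_\Pi\{\Pi(d_\alpha)-\Theta(\alpha)\}
=\sup_\alpha\sup_{\delta f\le\alpha}\{\nu(f)-\nu'(f)-\Theta(\alpha)\}.
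\]
Since $\Theta$ is nondecreasing, the best $\alpha$ for a given $f$ is $\delta f$.
\end{proof}

\begin{corollary}\label{cor:dual}
Let $\mu$ be a probability measure on $\Omega$ and let $\theta$ be a profile.
\begin{itemize}
\item[(a)] $\Phi(f)\le\sum_i\theta(\delta_if)$ for all local $f$ if and only if for every $\nu$ there is $\Pi\in\cC(\nu,\mu)$ with $\sum_i\theta^*(r_i(\Pi))\le s(\nu|\mu)$.
\item[(b)] $\Phi(f)+\Phi(-f)\le\sum_i\theta(\delta_if)$ for all local $f$ if and only if for all $\nu,\nu'$ there is $\Pi\in\cC(\nu,\nu')$ with $\sum_i\theta^*(r_i(\Pi))\le s(\nu|\mu)+s(\nu'|\mu)$.
\end{itemize}
\end{corollary}

\begin{proof}
Take $\Theta(\alpha)=\sum_i\theta(\alpha_i)$, so that $\Theta^*(r)=\sum_i\theta^*(r_i)$. By \eqref{var} and Theorem~\ref{thm:duality}, both conditions in (b) say that
\[
\nu(f)-\nu'(f)-\Theta(\delta f)\le s(\nu|\mu)+s(\nu'|\mu)\qquad\text{for all }f,\nu,\nu'.
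\]
Both conditions in (a) say the same with $\nu'=\mu$.
\end{proof}

With $\theta(t)=Ct^2/2$, part (a) characterizes \eqref{gcb} by $\sum_{i\in\Zd}r_i(\Pi)^2\le2Cs(\nu|\mu)$. The finite-volume inequalities of \cite[Theorem 4.2]{CCR} follow by replacing $\nu$ with $(d\nu_\la/d\mu_\la)\mu$.

\section{The optimal inequality for FKG measures}\label{sec:fkg}

In this section $S$ is a compact subset of $\R^\kappa$, with the coordinatewise order and the $\ell^1$ distance $\rho$. Let $X_i$ be the sum of the $\kappa$ components of $\si_i$. For $S=\{0,1\}$, the metric is the discrete one and $X_i=\si_i$. For finitely supported $h\in\R^{\Zd}$, let $\mu_h$ be the probability measure proportional to $e^{\sum_ih_iX_i}\mu$.

\begin{definition}
A measure is \emph{associated} if any two increasing local functions have nonnegative covariance. We call $\mu$ an \emph{FKG measure} if $\mu_h$ is associated for every finitely supported $h$.
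\end{definition}

Suppose that $S$ is a finite sublattice of $\R^\kappa$. The lattice condition $\mu(\si\vee\eta)\mu(\si\wedge\eta)\ge\mu(\si)\mu(\eta)$ in a finite volume is preserved by external fields and implies association \cite{FKG}. Hence every weak limit of finite-volume measures satisfying it is an FKG measure. This includes the plus, minus and free states of ferromagnetic Ising models. It also includes the free and wired random-cluster measures with cluster weight at least $1$, for which $S=\{0,1\}^d$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $\mu$ be a translation-invariant FKG measure. The pressure
\[
P(t)=\lim_{n\to\infty}\frac1{|\la_n|}\log\mu\big(e^{t\sum_{i\in\la_n}X_i}\big)
\]
exists for all $t\in\R$, and $\psi(t)=P(t)+P(-t)$, $t\geq0$, is a profile. For any profile $\theta$, the following are equivalent.
\begin{itemize}
\item[(i)] $\log\mu(e^f)+\log\mu(e^{-f})\le\sum_i\theta(\delta_if)$ for all local $f$.
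\item[(ii)] For all $\nu,\nu'$ there is $\Pi\in\cC(\nu,\nu')$ with $\sum_i\theta^*(r_i(\Pi))\le s(\nu|\mu)+s(\nu'|\mu)$.
\item[(iii)] $\theta\ge\psi$.
\end{itemize}
In particular, for all local $f$ and all $\nu$,
\begin{equation}\label{onesided}
\Phi(f)\le\sum_i\psi(\delta_if),\qquad
\min_{\Pi\in\cC(\nu,\mu)}\sum_i\psi^*(r_i(\Pi))\le s(\nu|\mu).
\end{equation}
Any profile $\theta$ that can replace $\psi$ in \eqref{onesided} satisfies $\theta\ge\psi/2$.
\end{theorem}

The proof rests on two lemmas, neither of which uses translation invariance. The first reduces a local function to an inhomogeneous external field. The second reduces that field to uniform ones. Write $L_\alpha=\sum_i\alpha_iX_i$.

\begin{lemma}\label{lem:linear}
If $\mu$ is associated, $f$ is local and $\alpha=\delta f$, then
\[
\Phi(f)+\Phi(-f)\le\Phi(L_\alpha)+\Phi(-L_\alpha).
\]
\end{lemma}

\begin{proof}
If $\si\le\si'$, then $d_\alpha(\si,\si')=L_\alpha(\si')-L_\alpha(\si)$. By \eqref{lip}, the functions $u=(L_\alpha+f)/2$ and $v=(L_\alpha-f)/2$ are therefore increasing. Association makes $e^u$ and $e^{-v}$ negatively correlated, and likewise $e^v$ and $e^{-u}$. Since $f=u-v$,
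\[
\Phi(f)\le\Phi(u)+\Phi(-v),\qquad \Phi(-f)\le\Phi(v)+\Phi(-u).
\]
The pairs $(e^u,e^v)$ and $(e^{-u},e^{-v})$ are positively correlated. Since $L_\alpha=u+v$,
\[
\Phi(u)+\Phi(v)\le\Phi(L_\alpha),\qquad \Phi(-u)+\Phi(-v)\le\Phi(-L_\alpha).
\]
Add the four inequalities.
\end{proof}

For an FKG measure, $\partial_{h_j}\mu_h(X_i)=\mathrm{Cov}_{\mu_h}(X_i,X_j)\ge0$. So $\mu_h(X_i)$ is nondecreasing in $h$, and the limit
\[
m_i(t)=\lim_{\la\uparrow\Zd}\mu_{t\mathbf 1_\la}(X_i)
\]
exists. It is a supremum over finite $\la$ when $t\ge0$, and an infimum when $t\le0$. The function $m_i$ is bounded and nondecreasing.

\begin{lemma}\label{lem:uniform}
If $\mu$ is an FKG measure and $\alpha\in\cA$, then
\[
\Phi(L_\alpha)+\Phi(-L_\alpha)\le\sum_i\int_0^{\alpha_i}\big(m_i(t)-m_i(-t)\big)\,dt .
\]
\end{lemma}

\begin{proof}
Raise the field at unit speed at all sites, stopping at site $i$ when it reaches $\alpha_i$. That is, put $h_i(t)=\min(\alpha_i,t)$ and
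\[
F(t)=\log\mu(e^{L_{h(t)}})+\log\mu(e^{-L_{h(t)}}).
\]
The function $F$ is continuous and piecewise smooth, $F(0)=0$, and $F(t)=\Phi(L_\alpha)+\Phi(-L_\alpha)$ for $t\geq\|\alpha\|_\infty$. We have $h(t)\le t\mathbf 1_\la$, where $\la$ is the support of $\alpha$. Hence, except at finitely many $t$,
\[
F'(t)=\sum_{i:\,\alpha_i>t}\big(\mu_{h(t)}(X_i)-\mu_{-h(t)}(X_i)\big)\le\sum_{i:\,\alpha_i>t}\big(m_i(t)-m_i(-t)\big).
\]
Integrate over $t\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By translation invariance, $m_i=m$ does not depend on $i$. Fix $u\ge0$ and $r<n$. For $i\in\la_{n-r}$, monotonicity in the field gives
\[
\mu_{u\mathbf 1_{\la_r}}(X_0)\le\mu_{u\mathbf 1_{\la_n}}(X_i)\le m(u).
\]
For $u\le0$ the inequalities are reversed. Letting $n\to\infty$ and then $r\to\infty$, we see that $|\la_n|^{-1}\sum_{i\in\la_n}\mu_{u\mathbf 1_{\la_n}}(X_i)\to m(u)$. This average is the derivative in $u$ of the finite-volume pressure. By bounded convergence, $P(t)$ exists and equals $\int_0^tm(u)\,du$. Therefore
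\[
\psi(t)=\int_0^t\big(m(u)-m(-u)\big)\,du .
\]
The integrand is nonnegative and nondecreasing, so $\psi$ is a profile.

The left side of (i) equals $\Phi(f)+\Phi(-f)$. Thus Lemmas~\ref{lem:linear} and~\ref{lem:uniform} show that (iii) implies (i). Conversely, apply (i) to $f_n=t\sum_{i\in\la_n}X_i$, for which $\delta f_n\le t\mathbf 1_{\la_n}$. Dividing by $|\la_n|$ and letting $n\to\infty$ gives $\psi(t)\le\theta(t)$. The equivalence of (i) and (ii) is Corollary~\ref{cor:dual}(b).

Finally, \eqref{onesided} follows from $\Phi(-f)\ge0$ and Corollary~\ref{cor:dual}(a). If $\theta$ can replace $\psi$ there, then (i) holds for $2\theta$, so $2\theta\ge\psi$.
\end{proof}

\begin{remark}
No universal factor $c<1$ can be inserted before $\psi$ in the first inequality of \eqref{onesided}. Take i.i.d.\ spins in $\{-1,0,1\}$ with $\mu\{\si_0=1\}=\mu\{\si_0=-1\}=\varepsilon$, and $f=t|\si_0|$. Then $\delta_0f=t$, and
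\[
\lim_{\varepsilon\to0}\frac{\Phi(f)}{\psi(t)}=\frac{e^t-1-t}{e^t+e^{-t}-2},
\]
which tends to $1$ as $t\to\infty$.
\end{remark}

\subsection{Equivalence of the Gaussian bounds}

\begin{corollary}\label{cor:collapse}
Let $\mu$ be a translation-invariant FKG measure and let $K_\mu=\sup_{t>0}\psi(t)/t^2$. Each of the bounds $\mathrm G_q$, $2\le q\le\infty$, and $\mathrm T$ holds with some constant if and only if $K_\mu<\infty$. In that case each optimal constant lies in $[K_\mu,2K_\mu]$.
\end{corollary}

\begin{proof}
If $K_\mu<\infty$, then \eqref{onesided} gives $\mathrm G_2(2K_\mu)$, and \eqref{chain} gives the other bounds. Conversely, $\mathrm T(C)$ applied to $\pm tX_0$ gives $\psi(t)\le Ct^2$.
\end{proof}

\begin{remark}
When $S$ is finite, $\rho$ is equivalent to the discrete metric, so the equivalences also hold in the normalization of \cite{CCR}. Suppose in addition that $\mu$ is asymptotically decoupled. By \cite[Theorem 6.1]{CCR}, the inequality between the $\bar d$-distance and the relative entropy density implies $\mathrm T$. For FKG measures it therefore implies \eqref{gcb}, a converse that \cite[Section 6]{CCR} did not expect in general.
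\end{remark}

\subsection{Ising ferromagnets}

Let $S=\{0,1\}$ and $\hat\si_i=2\si_i-1$. Let $\mu$ be the plus state for the Hamiltonian
\[
-\beta\sum_{\{i,j\}}J_{i-j}\hat\si_i\hat\si_j-h_0\sum_i\hat\si_i ,
\]
where $J\ge0$ is even, summable and not identically zero. Let $\mathsf p(h_0)$ be the usual pressure. Boundary terms are $o(|\la_n|)$, so $P(t)=\mathsf p(h_0+t/2)-\mathsf p(h_0)+t/2$. Thus
\begin{equation}\label{psiising}
\psi(t)=\mathsf p(h_0+t/2)+\mathsf p(h_0-t/2)-2\mathsf p(h_0)\le t .
\end{equation}

We use three classical facts. The pressure $\mathsf p$ is analytic away from $0$ \cite{LY}. The magnetization $M=\mathsf p'$ is nonnegative and concave on $(0,\infty)$ \cite{GHS}. The susceptibility $\chi=\lim_{u\downarrow0}M(u)/u$ is finite exactly when $\beta<\beta_c$ \cite{ABF}.

\begin{corollary}\label{cor:ising}
The bound \eqref{gcb} holds if and only if $h_0\ne0$ or $\beta<\beta_c$. If $h_0=0$ and $\beta<\beta_c$, then for all $\nu,\nu'$,
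\[
\min_{\Pi\in\cC(\nu,\nu')}\sum_{i\in\Zd}\Pi\{\si_i\ne\si_i'\}^2\le\chi\,\big(s(\nu|\mu)+s(\nu'|\mu)\big),
\]
and the constant $\chi$ is optimal. The best constant in \eqref{gcb} lies in $[\chi/4,\chi/2]$.
\end{corollary}

\begin{proof}
For $h_0\ne0$, analyticity and \eqref{psiising} give $K_\mu<\infty$. For $h_0=0$ we have $\psi(t)=2\int_0^{t/2}M(u)\,du$. Since $M(u)/u$ is nonincreasing, $K_\mu=\chi/4$. Now apply Corollary~\ref{cor:collapse}, and apply Theorem~\ref{thm:main} with $\theta(t)=ct^2$, for which $\theta^*(r)=r^2/(4c)$.
\end{proof}

Theorem~\ref{thm:main} remains informative at a critical point.

\begin{corollary}\label{cor:critical}
Let $\mu$ be the nearest-neighbour Ising model on $\mathbb Z^2$ with $\beta=\beta_c$ and $h_0=0$. There are $A,c>0$ such that, for all nonconstant local $f$, all $u>0$ and all $\nu$,
\begin{gather*}
\Phi(f)\le A\sum_i(\delta_if)^{16/15},\qquad
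\mu\{f-\mu(f)\ge u\}\le\exp\Big(-c\,\frac{u^{16}}{\|\delta f\|_{16/15}^{16}}\Big),\\
\min_{\Pi\in\cC(\nu,\mu)}\sum_{i\in\mathbb Z^2}\Pi\{\si_i\ne\si_i'\}^{16}\le A\,s(\nu|\mu).
\end{gather*}
The last inequality fails, for every $A$, if $16$ is replaced by a smaller exponent.
\end{corollary}

\begin{proof}
By \cite{CGN1}, $M(u)$ lies between two positive multiples of $u^{1/15}$ for small $u>0$. Hence $\psi(t)$ is comparable to $t^{16/15}$ near $0$. With \eqref{psiising}, this gives $\psi(t)\le At^{16/15}$ for all $t\ge0$. The three inequalities follow from \eqref{onesided} and Chernoff's bound, after enlarging $A$.

If the last inequality held with a smaller exponent, it would hold with some $p\in(1,16)$. The last assertion of Theorem~\ref{thm:main} would then give $\psi(t)=O(t^{p/(p-1)})$. This is false, because $p/(p-1)>16/15$.
\end{proof}

The tail exponent $16$ was known for the magnetization field \cite{CGN2}. Here it is obtained for every local observable.

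\section{Failure of the equivalence beyond FKG measures}\label{sec:example}

We now take $S$ finite, with the discrete metric.

\subsection{An associated Gibbs counterexample}

By a Gibbs measure we mean one whose single-site conditional probabilities have continuous, strictly positive versions. Such a measure admits an absolutely summable potential \cite{Kozlov}. We do not claim that the potential below can be chosen translation invariant.

\begin{theorem}\label{thm:example}
For every $d\ge1$ there is a translation-invariant, associated Gibbs measure on $\{0,1\}^{\Zd}$ that satisfies $\mathrm G_q(C_q)$, with some $C_q<\infty$, for every $q\in(2,\infty]$, but satisfies $\mathrm G_2(C)$ for no $C$.
\end{theorem}

In particular, Lemma~\ref{lem:linear} applies to this measure, but Corollary~\ref{cor:collapse} does not extend to it. The idea is to scatter rare defects, each of which biases the spins at distance $j$ by an amount proportional to $j^{-1/2}$. This sequence belongs to weak $\ell^2$ but not to $\ell^2$.

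\paragraph{Construction.}
Let $1/4\ge\varepsilon_1\ge\varepsilon_2\ge\cdots>0$ be a sequence tending to $0$, to be chosen in Lemma~\ref{lem:gibbs}. Given $\varepsilon_k$, choose an integer $H_k\ge1$ so large that, with
\[
N_k=\lceil H_k/\varepsilon_k^2\rceil,\qquad R_k=2^kN_k,\qquad \pi_k=e^{-2H_k},
\]
we have $4H_kR_ke^{-H_k}\le2^{-k}$. Define $b_k:\Zd\to[0,\varepsilon_k]$ by $b_k(je_1)=\sqrt{H_k/j}$ for $N_k<j\le R_k$, and $b_k=0$ elsewhere. Then $\|b_k\|_1^2\le4H_kR_k$, and
\begin{gather}
\sum_k\pi_ke^{H_k}\|b_k\|_1^2\le1,\qquad \sum_k\pi_kR_k\le\tfrac14,\label{small}\\
\#\{i:b_k(i)\ge u\}\le H_k/u^2\quad(u>0),\qquad \|b_k\|_2^2\ge kH_k/2.\label{weak}
\end{gather}
Let the \emph{marks} $\omega_{k,x}$, for $k\ge1$ and $x\in\Zd$, be independent Bernoulli variables with parameter $\pi_k$. We call $k$ the \emph{level} of the mark. Put
\[
B_i=\sup_{k,x}\ \omega_{k,x}\,b_k(i-x)\in[0,\tfrac14].
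\]
Given $\omega$, let the spins $\si_i$ be independent Bernoulli variables with parameter $\frac12+B_i$. Let $\mu$ be the law of $\si$.

This measure is translation invariant. It is associated by Harris's inequality, because $\si_i=\mathbf 1\{V_i\ge\frac12-B_i\}$, with $V_i$ i.i.d.\ uniform on $[0,1]$, is an increasing function of independent variables. The next three lemmas prove the remaining assertions.

\begin{lemma}
For every $q>2$, the measure $\mu$ satisfies $\mathrm G_q(C_q)$ with $C_q=6(1-p/2)^{-2/p}$, where $p$ is conjugate to $q$.
\end{lemma}

\begin{proof}
Let $f$ depend on $\si_\la$, let $\alpha=\delta f$, and let $\alpha_1^*\ge\alpha_2^*\ge\cdots$ be the decreasing rearrangement of $\alpha$. Put $A=\sum_j\alpha_j^*/\sqrt j$. Since $\sqrt j\,\alpha_j^*\le A$, we have $\|\alpha\|_2\le A$. H\"older's inequality gives
\[
A^2\le(1-p/2)^{-2/p}|\la|^{1-2/q}\|\alpha\|_q^2 .
\]
It therefore suffices to prove $\Phi(f)\le3A^2$. The fields obtained by keeping only finitely many levels converge uniformly to $B$. So we may assume that there are finitely many levels, and then only finitely many marks affect $f$.

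Let $G=\E[f|\omega]$. McDiarmid's inequality and a site-by-site coupling give
\begin{gather}
\Phi(f)\le\tfrac18\|\alpha\|_2^2+\log\E e^{G-\E G},\label{step0}\\
|G(\omega)-G(\omega')|\le\sum_i\alpha_i|B_i(\omega)-B_i(\omega')|.\label{Glip}
\end{gather}
Changing the mark $(k,x)$ thus changes $G$ by at most $D_{k,x}=\sum_i\alpha_ib_k(i-x)$. By Young's convolution inequality and \eqref{small},
\begin{equation}\label{budget}
\sum_{k,x}\pi_ke^{H_k}D_{k,x}^2\le\|\alpha\|_2^2 .
\end{equation}
Call $(k,x)$ \emph{light} if $D_{k,x}\le H_k$, and \emph{heavy} otherwise. Let $G_1$ be the conditional expectation of $G$ given the heavy marks.

\emph{Light marks.} Condition on the heavy marks and reveal the light ones in turn. Each martingale increment has the form $u(\omega_{k,x}-\pi_k)$, where $u$ is determined by the past and $|u|\le D_{k,x}\le H_k$. The logarithm of its conditional exponential moment is at most
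\[
\pi_k(e^u-1-u)\le\tfrac12\pi_ke^{H_k}D_{k,x}^2 .
\]
By \eqref{budget},
\begin{equation}\label{step1}
\log\E\big[e^{G-G_1}\,\big|\,\text{heavy marks}\big]\le\tfrac12\|\alpha\|_2^2 .
\end{equation}

\emph{Heavy marks.} Let $B'$ be the field produced by the heavy marks alone, and let $\cH=\sum_{\text{heavy}}H_k\omega_{k,x}$. By \eqref{weak}, $\#\{i:B_i'\ge u\}\le\cH/u^2$. So the $j$th largest value of $B'$ is at most $\sqrt{\cH/j}$.

Erasing all heavy marks changes $B_i$ by at most $B_i'$. Let $g_0$ be the value of $G_1$ when all heavy marks vanish. By \eqref{Glip} and the rearrangement inequality,
\[
|G_1-g_0|\le\sum_i\alpha_iB_i'\le A\sqrt{\cH}\le\tfrac12(A^2+\cH).
\]
Hence $G_1-\E G_1\le A^2+\frac12(\cH+\E\cH)$. By Jensen's inequality,
\begin{equation}\label{step2}
\log\E e^{G_1-\E G_1}\le A^2+\log\E e^{\cH}\le A^2+\sum_{\text{heavy}}\pi_ke^{H_k}\le A^2+\|\alpha\|_2^2 .
\end{equation}
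The last step uses \eqref{budget} and the fact that $D_{k,x}>1$ for heavy marks. Combining \eqref{step0}, \eqref{step1} and \eqref{step2} gives $\Phi(f)\le A^2+\frac{13}8\|\alpha\|_2^2\le3A^2$.
\end{proof}

\begin{lemma}
The measure $\mu$ satisfies $\mathrm G_2(C)$ for no $C$.
\end{lemma}

\begin{proof}
Fix $k$, and let $\tilde B$ be the field with the mark $(k,0)$ erased. By \eqref{small}, $\mathbb P(\tilde B_i=0)\ge3/4$ and $\pi_k\le1/4$. Therefore
\[
\E[\si_i\,|\,\omega_{k,0}=1]-\E\si_i=(1-\pi_k)\,\E\big(b_k(i)-\tilde B_i\big)_+\ge\tfrac12b_k(i).
\]
Let $f=\lambda\sum_ib_k(i)\si_i$ with $\lambda>0$, and let $W=\|b_k\|_2^2$. Restricting to the event $\{\omega_{k,0}=1\}$ and using Jensen's inequality, we get $\Phi(f)\ge\lambda W/2-2H_k$.

If $\mathrm G_2(C)$ holds, then $\Phi(f)\le C\lambda^2W/2$. The choice $\lambda=1/(2C)$ gives $W\le16CH_k$. By \eqref{weak}, this means $k\le32C$ for every $k$, which is absurd.
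\end{proof}

\begin{lemma}\label{lem:gibbs}
The sequence $(\varepsilon_k)$ can be chosen so that $\mu$ is a Gibbs measure.
\end{lemma}

\begin{proof}
Distinct lines parallel to $e_1$ are independent, so we may take $d=1$. Set $\varepsilon_1=1/4$, and suppose that the levels $k\le K$ have been chosen. Put $R=\max_{k\le K}R_k$ and $\xi_x=(\omega_{k,x})_{k\le K}$.

Let $I$ be a finite interval containing $0$. Condition on $\si_{I\setminus\{0\}}$ and on all marks of level greater than $K$. The conditional law of $\xi$ is its product law weighted by $\prod_{i\in I\setminus\{0\}}w_i$, where
\[
w_i=1+2B_i(2\si_i-1)\in[\tfrac12,\tfrac32].
\]
The factor $w_i$ depends on $\xi$ only through $\xi_{i-R},\dots,\xi_{i-1}$. So this law is a Markov field of range $R$. Moreover, given the values of $\xi$ elsewhere, $\xi$ vanishes on any prescribed $2R$ sites with probability at least some $c>0$, which depends only on the first $K$ levels.

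Let $N=nR$ and consider two boundary conditions for $\xi$ outside $[-N,N]$. Sample the two fields independently on the layers $\{(l-1)R<|x|\le lR\}$, for $l=n,n-1,\dots,2$. At each step, both vanish on the layer with probability at least $c^2$. Once this happens, their conditional laws inside the layer coincide. The two laws of $\xi_{[-R,R]}$ are therefore within $(1-c^2)^{n-1}$ in total variation. Fix $n$ such that this is at most $1/K$.

Under the zero boundary condition, the law of $\xi_{[-N,N]}$ involves only the factors $w_i$ with $|i|\le N+R$. Erasing all marks of level greater than $K$ changes each of these factors, and also $B_0$, by at most $2\varepsilon_{K+1}$. Choose $\varepsilon_{K+1}\le\min(\varepsilon_K,1/K)$ so small that the expectation of $B_0$ changes by at most $1/K$.

After the erasure, and for $I\supset[-N-R,N+R]$, this expectation is a local function $g_K(\si)$ that does not depend on $I$. Averaging over the boundary condition and the higher marks, we obtain
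\[
\Big|\mu\big(\si_0=1\,\big|\,\si_{I\setminus\{0\}}\big)-\tfrac12-g_K(\si)\Big|
=\Big|\E\big[B_0\,\big|\,\si_{I\setminus\{0\}}\big]-g_K(\si)\Big|\le\frac2K
\]
for all $\si$ and all such $I$.

This holds for every $K$, so the conditional probabilities converge uniformly as $I\uparrow\mathbb Z$. The limit is continuous and takes values in $[\frac12,\frac34]$. By martingale convergence, it is a version of $\mu(\si_0=1\,|\,\si_{\mathbb Z\setminus\{0\}})$.
\end{proof}

\subsection{The exact loss for arbitrary measures}

With no structural assumption on $\mu$, the bound $\mathrm G_q$ still gives some control of the $\ell^2$ constant on $n$ sites. The best possible order is $n^{1-p/2}$, which is $\sqrt n$ for $q=\infty$.

\begin{proposition}\label{prop:loss}
Let $q\in(2,\infty]$ and let $p$ be its conjugate exponent.
\begin{itemize}
\item[(a)] If $\mu$ satisfies $\mathrm G_q(C)$ and $f$ depends on $n$ sites, then $\Phi(f)\le(C+1)\,n^{1-p/2}\|\delta f\|_2^2$.
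\item[(b)] There is $c>0$ such that, for arbitrarily large $n$, some measure on $n$ binary spins satisfies $\mathrm G_q(6)$ and admits a nonconstant $f$ with $\Phi(f)\ge c\,n^{1-p/2}\|\delta f\|_2^2$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $a=\|\delta f\|_2$ and $\eta^2=n^{p/2-1}$. Obtain $g$ from $f$ by freezing the spins at the sites where $\delta_if>\eta a$. Then $|f-g|\le a/\eta$ and $\|\delta g\|_q^2\le a^2\eta^{2-4/q}$. By convexity of $\Phi$, the bound $\mathrm G_q(C)$ and Hoeffding's lemma,
\[
\Phi(f)\le\tfrac12\Phi(2g)+\tfrac12\Phi(2(f-g))\le Ca^2(n\eta^2)^{1-2/q}+a^2\eta^{-2}=(C+1)n^{1-p/2}a^2 .
\]

(b) Let $\ell\ge4$, $k=\lfloor\ell^{2/p-1}\rfloor$ and $n=k(\ell+1)$, so that $k$ is comparable to $n^{1-p/2}$. Let $\zeta,U_1,\dots,U_k$ be independent uniform signs. Given these, let $Y_{jl}$, for $j\le k$ and $l\le\ell$, be independent signs with mean $\zeta U_j/\sqrt\ell$. Let $\mu$ be the law of $(U,Y)$.

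Suppose that $f$ depends on $m$ spins, of which $m_j$ are among $Y_{j1},\dots,Y_{j\ell}$. Let $\alpha=\delta f$. Given $\zeta$, the oscillation of $\E[f|\zeta,U]$ in $U_j$ is at most $\alpha_{U_j}+\ell^{-1/2}\sum_l\alpha_{Y_{jl}}$. The squares of these oscillations sum to at most $2\|\alpha\|_2^2$. Applying McDiarmid's inequality in $Y$, then in $U$, and finally in $\zeta$, we get
\[
\Phi(f)\le\tfrac38\|\alpha\|_2^2+\tfrac18\Delta^2,\qquad
\Delta=\big|\E[f|\zeta=1]-\E[f|\zeta=-1]\big|.
\]

To bound $\Delta$, note that the law of $Y$ does not depend on $\zeta$. Let $T_j$ be the sum of the $m_j$ variables $Y_{jl}$ on which $f$ depends, so that $\E T_j^2\le2m_j$. Given $\zeta$ and all these variables, the $U_j$ are independent with mean $\zeta\tanh(\gamma T_j)$, where $\gamma=\operatorname{artanh}(\ell^{-1/2})\le2\ell^{-1/2}$. Coupling the $U_j$ for the two values of $\zeta$, and using H\"older's inequality twice, gives
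\[
\Delta\le\sum_j\alpha_{U_j}\E|\tanh(\gamma T_j)|\le3\sum_j\alpha_{U_j}\sqrt{m_j/\ell}\le3\|\alpha\|_q\,k^{1/p-1/2}\sqrt{m/\ell}.
\]
Since $m\le2k\ell$ and $k\le\ell^{2/p-1}$, it follows that $\Delta^2\le18\,m^{1-2/q}\|\alpha\|_q^2$. Also $\|\alpha\|_2^2\le m^{1-2/q}\|\alpha\|_q^2$, so $\mathrm G_q(6)$ holds.

Finally, let $\varphi(x)=\max(-1,\min(x,1))$ and take
\[
f=\frac1k\sum_{j=1}^kU_j\,\varphi\Big(\ell^{-1/2}\sum_{l=1}^\ell Y_{jl}\Big).
\]
Then $\|\delta f\|_2^2\le8/k$ and $\E[f|\zeta]=c_\ell\,\zeta$ for a constant $c_\ell$. By the central limit theorem, $c_\ell\to\E\varphi(1+Z)>0$, where $Z$ is standard normal. Jensen's inequality gives $\Phi(f)\ge\log\cosh c_\ell$, which proves (b).
\end{proof}

\begin{remark}
Two questions are not settled here. The interaction in Theorem~\ref{thm:example} has infinite range, and we do not know whether $\mathrm T$ implies $\mathrm G_2$ for finite-range Gibbs measures that are not FKG. For the subcritical Ising model at zero field, the two-measure constant is exactly $\chi$, but we do not know whether the best constant in \eqref{gcb} equals the lower bound $\chi/4$.
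\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{ABF} M. Aizenman, D. J. Barsky, R. Fern\'andez, The phase transition in a general class of Ising-type models is sharp, \emph{J. Stat. Phys.} 47 (1987).
\bibitem{AGM} J. Armstrong-Goodall, R. S. MacKay, Dobrushin and Steif metrics are equal, preprint (2021).
\bibitem{BD} R. Bauerschmidt, B. Dagallier, Log-Sobolev inequality for near critical Ising models, \emph{Comm. Pure Appl. Math.} 77 (2024).
\bibitem{BG} S. G. Bobkov, F. G\"otze, Exponential integrability and transportation cost related to logarithmic Sobolev inequalities, \emph{J. Funct. Anal.} 163 (1999).
\bibitem{BLM} S. Boucheron, G. Lugosi, P. Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
\bibitem{CGN1} F. Camia, C. Garban, C. M. Newman, The Ising magnetization exponent on $\mathbb Z^2$ is $1/15$, \emph{Probab. Theory Related Fields} 160 (2014).
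\bibitem{CGN2} F. Camia, C. Garban, C. M. Newman, Planar Ising magnetization field II, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 52 (2016).
\bibitem{CCKR} J.-R. Chazottes, P. Collet, C. K\"ulske, F. Redig, Concentration inequalities for random fields via coupling, \emph{Probab. Theory Related Fields} 137 (2007).
\bibitem{CCR} J.-R. Chazottes, P. Collet, F. Redig, Gaussian concentration, integral probability metrics, and coupling functionals for infinite lattice systems, arXiv:2603.17861.
\bibitem{CGT} J.-R. Chazottes, S. Gallo, D. Y. Takahashi, Finitary coding and Gaussian concentration for random fields, arXiv:2602.14618.
\bibitem{Dembo} A. Dembo, Information inequalities and concentration of measure, \emph{Ann. Probab.} 25 (1997).
\bibitem{Fan} K. Fan, Minimax theorems, \emph{Proc. Nat. Acad. Sci. USA} 39 (1953).
\bibitem{FKG} C. M. Fortuin, P. W. Kasteleyn, J. Ginibre, Correlation inequalities on some partially ordered sets, \emph{Comm. Math. Phys.} 22 (1971).
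\bibitem{GHS} R. B. Griffiths, C. A. Hurst, S. Sherman, Concavity of magnetization of an Ising ferromagnet in a positive external field, \emph{J. Math. Phys.} 11 (1970).
\bibitem{Kozlov} O. K. Kozlov, Gibbs description of a system of random variables, \emph{Problems Inform. Transmission} 10 (1974).
\bibitem{Kulske} C. K\"ulske, Concentration inequalities for functions of Gibbs fields with application to diffraction and random Gibbs measures, \emph{Comm. Math. Phys.} 239 (2003).
\bibitem{LS} J. L. Lebowitz, R. H. Schonmann, Pseudo-free energies and large deviations for non Gibbsian FKG measures, \emph{Probab. Theory Related Fields} 77 (1988).
\bibitem{LY} T. D. Lee, C. N. Yang, Statistical theory of equations of state and phase transitions II, \emph{Phys. Rev.} 87 (1952).
\bibitem{Mak} M. Makhmudov, Concentration inequalities and transfer operators for supercritical Dyson models, arXiv:2508.01703.
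\bibitem{Marton} K. Marton, A measure concentration inequality for contracting Markov chains, \emph{Geom. Funct. Anal.} 6 (1996).
\bibitem{Newman} C. M. Newman, A general central limit theorem for FKG systems, \emph{Comm. Math. Phys.} 91 (1983).
\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.
\end{thebibliography}

\end{document}
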